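\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\newenvironment{claimproof}{\par\noindent\emph{Proof:}\space}{\hfill$\lrcorner$\par\medskip}
\newcommand{\SFC}{\textsc{Strong $F$-closure}}
\newcommand{\STC}{\textsc{Strong Triadic Closure}}
\DeclareMathOperator{\val}{val}

\title{Strong Subgraph Closure Above Maximum Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \SFC{} problem asks for $k$ edges of a graph $G$, called \emph{strong}, such that no induced copy of $F$ in $G$ has all its edges strong. Golovach, Heggernes, Konstantinidis, Lima and Papadopoulos proved that the problem is FPT when parameterized by $k+|V(F)|$ if $F$ has at least two edges. They asked whether $k$ can be replaced by the smaller parameter $r=k-\mu(G)$, where $\mu(G)$ is the maximum matching size of $G$.

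We answer this question for every graph $F$. The problem is FPT when parameterized by $r+|V(F)|$ whenever $F$ has a component with at least three edges, unless $F$ consists of one $P_4$, at least one isolated edge, and possibly isolated vertices. For every other $F$ with at least two edges, the problem is NP-complete for a constant value of $r$. In particular, $P_3$ is the only connected graph for which the problem is hard. This case is \STC{}, which was known to be W[1]-hard when parameterized by $r$. We show that it is NP-complete for $r=13$, even on graphs of maximum degree at most $9$.
\end{abstract}

\section{Introduction}

Finding a large subgraph that avoids a given pattern is a basic graph modification task, and its parameterized complexity has received much attention~\cite{CDFG23}. We consider a variant, introduced by Golovach, Heggernes, Konstantinidis, Lima and Papadopoulos~\cite{GHKLP20}, in which a copy of the pattern is forbidden only if it is induced in the input graph. Let $F$ and $G$ be graphs and let $J\subseteq E(G)$. The edges of $J$ are called \emph{strong}, and the other edges are \emph{weak}. A \emph{strong copy} of $F$ is a set $S\subseteq V(G)$ such that $G[S]$ is isomorphic to $F$ and all edges of $G[S]$ are strong. We say that $J$ is \emph{$F$-closed} if there is no strong copy of $F$.

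\medskip
\noindent
\begin{tabularx}{\textwidth}{@{\hspace{\parindent}} l X}
\multicolumn{2}{@{\hspace{\parindent}}l}{\SFC}\\
\textbf{Input:} & A graph $G$ and a nonnegative integer $k$.\\
\textbf{Task:} & Decide whether $G$ has an $F$-closed set of at least $k$ edges.
\end{tabularx}
\medskip

For $F=P_3$, the path on three vertices, this is the \STC{} problem from the analysis of social networks~\cite{ST14}. The main theorem of Golovach et al.~\cite[Theorem~1]{GHKLP20} states that \SFC{} is FPT when parameterized by $k+|V(F)|$, provided that $F$ has at least two edges. For each fixed $F$ with at most one edge, they solve the problem in polynomial time. Gr\"uttemeier and Komusiewicz~\cite{GK20} solved \STC{} in time $k^{O(k)}\cdot n$.

If $F$ has a component with at least three vertices, then every matching is $F$-closed. Thus an instance is nontrivial only if $k$ exceeds the maximum matching size $\mu(G)$, and the more informative parameter is
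\[
r=k-\mu(G).
\]
Golovach et al.\ obtained FPT algorithms with this parameter in two cases: for $F=P_3$ on graphs of maximum degree at most $4$, and for $F=K_{1,t}$ with $t\geq 3$~\cite[Theorems~3 and~7]{GHKLP20}. They asked what happens for $P_3$ on general graphs, and for the other graphs $F$. Eiben, Koana and Wahlstr\"om~\cite{EKW26} showed that \STC{} parameterized by $r$ is W[1]-hard, and gave a randomized FPT algorithm for $K_4$-free graphs. To our knowledge, no other graph $F$ has been classified.

In this paper, we classify all graphs $F$. Let us call a graph $F$ with at least two edges \emph{exceptional} if either
\begin{enumerate}
\item[(E1)] every component of $F$ is $K_1$, $K_2$ or $P_3$, or
\item[(E2)] $F=P_4+qK_2+pK_1$ for some $q\geq 1$ and $p\geq 0$.
\end{enumerate}
We show that the parameter $k$ in the theorem of Golovach et al.\ can be lowered to $r$ precisely when $F$ is not exceptional, assuming $\mathrm{P}\neq\mathrm{NP}$.

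\begin{itemize}
\item In Section~\ref{sec:fpt}, we give a deterministic FPT algorithm with parameter $r+|V(F)|$ for all non-exceptional graphs $F$ with at least two edges. For most $F$, a packing argument of the kind used for stars in~\cite{GHKLP20} bounds the treewidth of $G$. This fails when all components of $F$ are short paths, and the main case is $F=P_4$.

\item In Section~\ref{sec:stc}, we prove that \STC{} is NP-complete for $r=13$ on graphs of maximum degree at most $9$. This strengthens the W[1]-hardness result of~\cite{EKW26}, since it also excludes running times of the form $n^{f(r)}$. The preprint version of~\cite{EKW26} additionally states an algorithm with running time $\Delta^{O(r)}\cdot n^{O(1)}$ for graphs of maximum degree $\Delta$. By our theorem, no such algorithm exists unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Our proofs use no result of~\cite{EKW26}.

\item In Section~\ref{sec:hard}, we prove that for every exceptional $F$ the problem is NP-complete for some constant value of $r$. Notice that the boundary is not monotone: $P_4$ and $P_4+P_3$ are tractable, whereas $P_4+K_2$ is not.
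\end{itemize}
Table~\ref{tab:results} lists the cases.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l l l|}\hline
Graph $F$ & Complexity & Reference\\\hline
some component is not $K_1$, $K_2$, $P_3$ or $P_4$ & FPT & Lemma~\ref{lem:generic}\\
$P_4+pK_1$ & FPT & Lemmata~\ref{lem:p4}, \ref{lem:p4k1}\\
$bP_4+aP_3+qK_2+pK_1$, $b\geq1$, $a+b\geq2$ & FPT & Lemma~\ref{lem:two}\\\hline
$qK_2+pK_1$, $q\geq2$ & NP-complete for $r=0$ & Lemma~\ref{lem:hardk2}\\
$P_3$ & NP-complete for $r=13$ & Theorem~\ref{thm:stc}\\
$aP_3+qK_2+pK_1$, $a\geq1$ & NP-complete for constant $r$ & Lemma~\ref{lem:hardp3}\\
$P_4+qK_2+pK_1$, $q\geq1$ & NP-complete for constant $r$ & Lemma~\ref{lem:hardp4}\\\hline
\end{tabular}
\caption{\SFC{} above maximum matching, for all graphs $F$ with at least two edges. The FPT results are for the parameter $r+|V(F)|$.}
\label{tab:results}
\end{table}

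\section{Preliminaries}

Graphs are finite, simple and undirected, and $n=|V(G)|$. We write $G+G'$ for a disjoint union, $pG$ for the disjoint union of $p$ copies of $G$, and $N[S]$ for the closed neighborhood of a vertex set $S$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{star} is a graph $K_{1,t}$ with $t\geq0$. The \emph{corona} of a graph $K$ is obtained by attaching a new leaf $\bar v$ to every vertex $v$ of $K$.

We identify a set $J\subseteq E(G)$ with the graph that it forms on its set $V(J)$ of end-vertices. Thus we speak of components of $J$, of $J$-neighbors, of $\deg_J(v)$ and of $N_J[v]$. Adjacency without qualification refers to $G$. The following facts are immediate from the definitions.

\begin{observation}\label{obs:basic}
Let $J\subseteq E(G)$.
\begin{enumerate}
\item[(i)] If $J$ is $F$-closed, then so is every subset of $J$.
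\item[(ii)] If $F'$ is an induced subgraph of $F$ and $J$ is $F'$-closed, then $J$ is $F$-closed. The converse holds if $F=F'+pK_1$, the graph $F'$ has no isolated vertices, and $G$ has at least $p$ isolated vertices.
\item[(iii)] $J$ is $P_3$-closed if and only if $N_J[v]$ is a clique for every $v$. It is $P_4$-closed if and only if every path of $J$ on four vertices has a chord in $G$.
\item[(iv)] If all components of $F$ have at least three vertices and $J$ is $F$-closed, then $J$ stays $F$-closed when we add a matching that avoids $V(J)$.
\end{enumerate}
\end{observation}

The next lemma is used both in the algorithms and in a reduction.

\begin{lemma}\label{lem:sparse}
Suppose that $G$ has no triangle and no subgraph $K_{2,3}$, and let $J$ be $P_4$-closed. Then every component of $J$ is a star or has four vertices that induce a $4$-cycle in $G$. Moreover, if $L$ is an independent set of vertices of degree one with pairwise distinct neighbors, then every component of $J$ has at most as many edges as it has vertices outside $L$.
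\end{lemma}

\begin{proof}
A component that is not a star contains a path $abcd$. Since there are no triangles, $ad$ is its only chord. Suppose that a fifth vertex $e$ has a $J$-neighbor on this path; by symmetry, this neighbor is $a$ or $b$. If $ea\in J$, then the path $eabc$ has the chord $ec$, and $b,d,e$ are common neighbors of $a$ and $c$. If $eb\in J$, then the path $ebcd$ has the chord $ed$, and $a,c,e$ are common neighbors of $b$ and $d$. Both cases give a $K_{2,3}$, which proves the first statement. For the second, note that a star contains at most one vertex of $L$, and a $4$-cycle contains none.
\end{proof}

We conclude this section with two standard tools. Arnborg, Lagergren and Seese~\cite{ALS91} proved that the maximum size of an edge set satisfying a given formula of monadic second-order logic can be computed in FPT time, where the parameter is the length of the formula plus the width of a given tree decomposition. Being $F$-closed is expressed by a formula whose length depends only on $|V(F)|$. This gives the following.

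\begin{lemma}\label{lem:tw}
Given a set $X\subseteq V(G)$ such that every component of $G-X$ has at most two vertices, \SFC{} can be solved in time $f(|X|+|V(F)|)\cdot n^{O(1)}$ for a computable function~$f$.
\end{lemma}

The second tool is obtained by composing the perfect hash families of Naor, Schulman and Srinivasan with all maps from $\{1,\ldots,d\}$ to $\{1,\ldots,t\}$.

\begin{lemma}[\cite{NSS95}]\label{lem:hash}
Given a set $V$ of size $n$ and positive integers $d$ and $t$, one can construct in time $(2t)^{O(d)}\cdot n^{O(1)}$ a family of maps $V\to\{1,\ldots,t\}$ such that every map from a subset of $V$ of size at most $d$ to $\{1,\ldots,t\}$ is the restriction of a member of the family.
\end{lemma}

\section{Parameterized complexity of \textsc{Strong $F$-closure} above matching}\label{sec:fpt}

In this section we treat the first three rows of Table~\ref{tab:results}. In each of them $F$ has a component with at least three vertices, so instances with $r\leq0$ are yes-instances. We assume that $r\geq1$, write $\mu=\mu(G)$, and fix a maximum matching $M$. A \emph{unit} is an edge of $M$ or a vertex that is not covered by $M$. The units partition $V(G)$. Greedily packing small groups of units on which $M$ can be improved is an idea that we take from the proof of~\cite[Theorem~7]{GHKLP20}.

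\begin{lemma}\label{lem:generic}
If some component of $F$ is not a path on at most four vertices, then \SFC{} is FPT when parameterized by $r+|V(F)|$.
\end{lemma}

\begin{proof}
Find a maximal family of disjoint pairs of units such that the two units of each pair are joined by an edge. Add one such edge to $M$ for every pair. All components of the resulting set are paths on at most four vertices, so it is $F$-closed. Hence we have a yes-instance if there are at least $r$ pairs. Otherwise the pairs cover a set $X$ of fewer than $4r$ vertices, every component of $G-X$ is a unit, and Lemma~\ref{lem:tw} applies.
\end{proof}

In the remaining cases $F$ has a component $P_4$, so every $P_4$-closed set is $F$-closed. Now the treewidth cannot be bounded. For instance, by Lemma~\ref{lem:sparse}, the corona of a graph of girth at least five has no $P_4$-closed set with more than $\mu$ edges. We show that every graph without a large $P_4$-closed set is close to a corona.

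\begin{lemma}\label{lem:structure}
In polynomial time we can find either a $P_4$-closed set of at least $\mu+r$ edges, or a partition of $V(G)$ into sets $Z,B,L,I$ with the following properties.
\begin{enumerate}
\item[(a)] $|Z|=O(r^2)$.
\item[(b)] The vertices of $I$ are isolated, those of $L$ have degree one, and the edges incident with $L$ form a perfect matching between $B$ and $L$.
\item[(c)] Every triangle of $G$ is contained in $Z$, and $G-Z$ has no subgraph $K_{2,3}$.
\item[(d)] Any two vertices have at most $r+1$ common neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
We stop as soon as we find a $P_4$-closed set of at least $\mu+r$ edges. By Observation~\ref{obs:basic}(iv), it is enough to find a $P_4$-closed set $J$ such that $V(J)$ meets at most $|J|-r$ edges of $M$.

A copy of $K_{2,t}$ is $P_4$-closed, has $2t$ edges, and meets at most $t+2$ edges of $M$. Hence we can assume (d).

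Call a union $W$ of at most five units \emph{improvable} if $G[W]$ has a $P_4$-closed set with more edges than $M$ has in $W$. Find a maximal family of disjoint improvable sets. If it has at least $r$ members, we stop. Otherwise let $X$ be its union, so that $|X|<10r$, and let $G'=G-X$.

\begin{claim}\label{cl:corona}
Uncovered vertices are isolated in $G'$, every edge of $M$ in $G'$ has an end-vertex of degree one in $G'$, and $G'$ has no triangle and no subgraph $K_{2,3}$.
\end{claim}

\begin{claimproof}
No improvable set lies in $G'$. An uncovered vertex and a unit adjacent to it would form one. Suppose that $uv\in M$, and that $u$ and $v$ have neighbors $u'$ and $v'$ in $G'-\{u,v\}$. If $u'$ and $v'$ lie in the same unit, then the two units induce at least four edges on four vertices, and all these edges can be strong. Otherwise, replacing $uv$ by $uu'$ and $vv'$ turns three edges of $M$ into two disjoint paths with two edges each. In both cases we get an improvable set.

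It follows that the vertices of a triangle or of a $K_{2,3}$ in $G'$ lie in distinct edges of $M$. A triangle together with one of these edges is a $P_4$-closed set of four edges within three units. A $K_{2,3}$ is a $P_4$-closed set of six edges within five units. Again we get improvable sets.
\end{claimproof}

In each edge of $M$ in $G'$, call one end-vertex of degree one in $G'$ the \emph{tip} and the other the \emph{base}. A unit of $G'$ is \emph{thick} if each of its vertices $u$ has a neighbor $g(u)$ in $G$ outside the unit. By Claim~\ref{cl:corona}, $g(u)\in X$ if $u$ is uncovered or a tip. If $u$ is a base, then $g(u)$ is in $X$ or is another base.

Let $t$ be the number of thick units. Join two of them if $g$ maps a vertex of one into the other. Every subgraph of this auxiliary graph has at most as many edges as vertices, so we can greedily $3$-color it and find an independent set $\mathcal T$ of at least $t/3$ units. Take the edges $ug(u)$ for all vertices $u$ in units of $\mathcal T$, together with the edges of $M$ in $G'$ that are not in $\mathcal T$. Each edge of this set has an end-vertex of degree one in the set, namely $u$ or the tip, so the set is $P_4$-closed. It has at least $\mu-5r+t/3$ edges. Hence we can assume that $t<18r$.

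For $x\in X$, let $T_x$ be the set of vertices other than $x$ that lie in a triangle with $x$. The graph $G[T_x]$ has no isolated vertices, so it has a spanning forest of stars with at least $|T_x|/2$ edges. Add all edges between $x$ and $T_x$ to this forest. Every path on four vertices in the resulting set contains $x$ and therefore has a chord. The set has at least $3|T_x|/2$ edges and meets at most $|T_x|+1$ edges of $M$. Hence we can assume that $|T_x|<2(r+1)$.

Let $Z$ be the union of $X$, the thick units, and the units that meet some $T_x$. Then (a) holds. So does (c), because every triangle meets $X$. The units outside $Z$ are not thick. Thus the uncovered vertices among them are isolated in $G$, and we put them in $I$. Every other such unit has an end-vertex of degree one in $G$. We put this vertex in $L$ and the other end-vertex in $B$, which gives (b).
\end{proof}

Given such a partition, let $\bar v$ be the neighbor of $v\in B$ in $L$, and define the \emph{value} of $J\subseteq E(G)$ as
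\[
\val(J)=|J|-|V(J)\cap B|.
\]
The value is additive over vertex-disjoint sets. We have $|J|\leq|B|+\val(J)$, and adding the edges $v\bar v$ for all $v\in B\setminus V(J)$ to $J$ gives exactly $|B|+\val(J)$ edges. Together with Observation~\ref{obs:basic}(iv) and Lemma~\ref{lem:sparse}, this implies the following.

\begin{observation}\label{obs:value}
If all components of $F$ have at least three vertices, then $(G,k)$ is a yes-instance if and only if some $F$-closed set has value at least $k-|B|$. Every $P_4$-closed set that avoids $Z$ has value at most $0$.
\end{observation}

We will see that some $P_4$-closed set of maximum value is small. This is not yet an algorithm, since $G[B]$ can be any graph of girth at least five. The key point is that the set splits into pieces, each of which is determined by three of its vertices up to a bounded number of choices.

\begin{lemma}\label{lem:p4}
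\textsc{Strong $P_4$-closure} can be solved in time $2^{r^{O(1)}}\cdot n^{O(1)}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:structure} and assume that it returns a partition. By Observation~\ref{obs:value}, it suffices to find a $P_4$-closed set of maximum value. Let $J$ be such a set with as few edges as possible. Every component of $J$ meets $Z$, and every vertex of $V(J)\cap B$ has at least two $J$-neighbors. Indeed, otherwise we could delete a component or an edge without decreasing the value.

\begin{claim}\label{cl:chord}
Let $u$ and $w$ be distinct $J$-neighbors of a vertex $y\in B$. Then $w$ is adjacent to every $J$-neighbor of $u$. In particular, every vertex with a $J$-neighbor in $B$ has degree at most $r+1$ in $J$.
\end{claim}

\begin{claimproof}
Let $u'\neq y$ be a $J$-neighbor of $u$. By (c), $y$ lies in no triangle. Hence $u'\neq w$, and the chord of the path $wyuu'$ is $wu'$. The degree bound follows from (d), applied to $u$ and $w$.
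\end{claimproof}

By Lemma~\ref{lem:sparse} and Claim~\ref{cl:chord}, every component of $J-Z$ has at most $r+3$ vertices. It is joined to $Z$ by an edge of $J$ between $B$ and $Z$, and there are at most $(r+1)|Z|$ such edges. Thus
\[
|V(J)\cup Z|\leq s:=|Z|\bigl(1+(r+1)(r+3)\bigr)=O(r^4).
\]

Let $J_0$ be the set of edges of $J$ with both end-vertices in $Z$. The \emph{pieces} $C_1,\ldots,C_t$ are the components of the subgraph of $J$ induced by $V(J\setminus J_0)$. Every edge of $J\setminus J_0$ has an end-vertex in $B$. Hence every vertex of a piece is in $B$ or has a $J$-neighbor in $B$, and every piece contains a path on three vertices.

We say that a vertex set is \emph{generated} from a set $U_0$ if it can be obtained from $Z\cup U_0$ by a sequence of steps of two kinds: add a vertex that has at least two neighbors in the current set, or add $\bar v$ for a vertex $v\in B$ of the current set.

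\begin{claim}\label{cl:generate}
Every piece $C$ is contained in a set of at most $s$ vertices that is generated from three vertices.
\end{claim}

\begin{claimproof}
Let $U_0$ be the vertex set of a path on three vertices in $C$, and let $U$ be a maximal subset of $V(J)\cup Z$ generated from $U_0$. We first observe that
\begin{equation}\label{eq:two}
\text{if $x\in U$ has two $J$-neighbors in $U$, then all $J$-neighbors of $x$ in $B$ belong to $U$.}
\end{equation}
To see this, let $y\in B$ be a $J$-neighbor of $x$, and let $w\neq x$ be a $J$-neighbor of $y$. By Claim~\ref{cl:chord}, $w$ has two neighbors in $U$, so $w\in U$. Then $y$ has the neighbors $x$ and $w$ in $U$, so $y\in U$.

Let $D$ be the component of $C[U\cap V(C)]$ that contains $U_0$, and suppose that $D\neq C$. Then $C$ has an edge $uy$ with $u\in V(D)$ and $y\notin U$. By the maximality of $U$, we have $y\in B$, and $u$ is the only neighbor of $y$ in $U$. By~\eqref{eq:two}, $u$ has only one $J$-neighbor $u_1$ in $U$. Since $D$ is connected and has at least three vertices, $u_1$ is in $D$ and has a $J$-neighbor $u_2\neq u$ in $U$.

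We can choose $u_2$ so that one of $u,u_1,u_2$ is in $B$. Indeed, if $u,u_1\notin B$, then $u_1$ has a $J$-neighbor in $B$, which lies in $U$ by~\eqref{eq:two}. With this choice, $uu_2\notin E(G)$ by (c). So the chord of the path $yuu_1u_2$ is incident with $y$, and $y$ has a second neighbor in $U$, a contradiction.
\end{claimproof}

By (d), a set of at most $s$ vertices can be extended by one step in at most $s^2(r+1)+s$ ways. Hence we can list, in time $2^{r^{O(1)}}\cdot n^{O(1)}$, all sets $U$ of at most $s$ vertices that are generated from three vertices, and all subsets of $E(G[U])\setminus E(G[Z])$ for these sets. We call these edge sets \emph{candidates}. By Claim~\ref{cl:generate}, each $\Pi_i=E(C_i)\setminus J_0$ is a candidate. Note that $V(\Pi_i)=V(C_i)$.

It remains to combine candidates, which we do by color-coding~\cite{AYZ95}. We branch over all possibilities for $J_0$, for $t\leq s$, and for the disjoint sets $Z_i=V(C_i)\cap Z$. We also branch over the maps $\chi\colon V(G)\to\{1,\ldots,t\}$ given by Lemma~\ref{lem:hash} for $d=s$; if $t=0$, we only consider the set $J_0$. For each $i$, we select a candidate $\Pi_i'$ of maximum value subject to the following conditions:
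\[
V(\Pi_i')\subseteq\chi^{-1}(i),\qquad V(\Pi_i')\cap Z=Z_i,\qquad J_0\cup\Pi_i'\text{ is $P_4$-closed}.
\]
We discard the branch if one of the selections is impossible, or if $J'=J_0\cup\Pi_1'\cup\dots\cup\Pi_t'$ is not $P_4$-closed. Finally, we return a set $J'$ of maximum value over all branches.

Consider a branch in which $J_0$, $t$ and the sets $Z_i$ are correct, and $\chi$ equals $i$ on $V(C_i)$ for every~$i$. Then $\Pi_i$ satisfies the conditions, and the selected candidates are vertex-disjoint, so $\val(J')\geq\val(J)$. Suppose that a path of $J'$ on four vertices uses edges of both $\Pi_i'$ and $\Pi_j'$, where $i\neq j$. These are its first and last edges, and its middle edge is an edge of $J_0$ between $Z_i$ and $Z_j$. This is impossible, since no edge of $J$ joins two different pieces. Thus every such path lies in $J_0$ or in some $J_0\cup\Pi_i'$, and has a chord. So $J'$ is $P_4$-closed, and the algorithm is correct. The number of branches is $2^{r^{O(1)}}\cdot n^{O(1)}$.
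\end{proof}

\begin{lemma}\label{lem:p4k1}
\textsc{Strong $(P_4+pK_1)$-closure} is FPT when parameterized by $r+p$.
\end{lemma}

\begin{proof}
Again we can assume that Lemma~\ref{lem:structure} returns a partition. If $|B|<p+4$, we apply Lemma~\ref{lem:tw} with $X=Z\cup B$. Otherwise, let $P$ be the vertex set of an induced $P_4$. A vertex $\bar v\in L$ belongs to $N[P]$ only if $v\in P$, so at least $p$ vertices of the independent set $L$ lie outside $N[P]$. Hence a set is $(P_4+pK_1)$-closed if and only if it is $P_4$-closed, and we apply Lemma~\ref{lem:p4}.
\end{proof}

In the last case we can bound the degree. This lets us remove the small components of $F$, in the way that isolated vertices are removed in~\cite[Lemma~4]{GHKLP20}, and then use random separation~\cite{CCC06}.

\begin{lemma}\label{lem:two}
If $F=bP_4+aP_3+qK_2+pK_1$ with $b\geq1$ and $a+b\geq2$, then \SFC{} is FPT when parameterized by $r+|V(F)|$.
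\end{lemma}

\begin{proof}
Let $h=|V(F)|$ and $F_0=bP_4+aP_3$. If we add to $M$ all edges incident with a vertex $v$, then every strong path on three vertices contains $v$, so the resulting set is $F$-closed. It has at least $\mu+\deg(v)-1$ edges. Hence we can assume that $G$ has maximum degree at most $r$.

If $k\leq hr(r+1)$, then we apply Lemma~\ref{lem:tw} with $X=V(M)$, as $\mu<k$. Assume that $k>hr(r+1)$, and consider any set of at least $k$ strong edges. For every set $S$ of at most $h$ vertices, at most $hr(r+1)$ edges meet $N[S]$, so some strong edge is anticomplete to $S$. By repeatedly adding such an edge or one of its end-vertices, we can extend every strong copy of $F_0$ to a strong copy of $F$. Thus we can replace $F$ by $F_0$.

We can assume that Lemma~\ref{lem:structure} returns a partition. By Observation~\ref{obs:value}, we are looking for an $F_0$-closed set $J$ with $\val(J)\geq k-|B|$. Suppose that $J$ exists, and take a maximal family of pairwise anticomplete strong copies of $P_4$. It has fewer than $a+b$ members, because $F_0$ is an induced subgraph of $(a+b)P_4$. Let $Y$ be the closed neighborhood of its union. Then $|Y|\leq4h(r+1)$, and every strong copy of $P_4$ meets $Y$. By Observation~\ref{obs:value}, we can delete the components of $J$ that avoid $Y\cup Z$. By Lemma~\ref{lem:sparse}, each component of $J-(Y\cup Z)$ has at most $r+3$ vertices, and now there are at most $r|Y\cup Z|$ of them. So we can assume that
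\[
|V(J)|\leq s:=\bigl(|Z|+4h(r+1)\bigr)\bigl(1+r(r+3)\bigr).
\]

Apply Lemma~\ref{lem:hash} with $t=2$ and $d=s(r+1)$. One of the maps $\chi$ equals $1$ on $V(J)$ and $2$ on $N[V(J)]\setminus V(J)$. For this map, $G[V(J)]$ is a union of at most $s$ components of $G[\chi^{-1}(1)]$, each with at most $s$ vertices. Since $F_0$ has no isolated vertices, both the value of $J$ and its being $F_0$-closed depend only on $G[V(J)]$ and $B\cap V(J)$. Accordingly, for each $\chi$ we discard the components of $G[\chi^{-1}(1)]$ with more than $s$ vertices, and keep at most $s$ components of each isomorphism type, where isomorphisms must preserve membership in $B$. The size of the remaining graph is bounded by a function of $s$, and we search it exhaustively.
\end{proof}

A non-exceptional graph with at least two edges is covered by one of Lemmata~\ref{lem:generic}, \ref{lem:p4k1} and~\ref{lem:two}, so we have proved the following theorem.

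\begin{theorem}\label{thm:fpt}
If $F$ has at least two edges and is not exceptional, then \SFC{} is FPT when parameterized by $k-\mu(G)+|V(F)|$, even when $F$ is part of the input.
\end{theorem}

\section{Hardness of \textsc{Strong Triadic Closure} above matching}\label{sec:stc}

A path is \emph{tight} if any three consecutive vertices form a triangle. In a corona, trading the pendant edges of a vertex set for a strong cycle through this set neither gains nor loses edges, however long the cycle is. We will construct a gadget such that joining two copies of it by a tight path gains exactly one edge. First we show that finding this path is hard. The construction is in the spirit of the classical reductions for paths with forbidden pairs~\cite{GMO76} and with forbidden transitions~\cite{Szeider03}.

\begin{lemma}\label{lem:tight}
Given a $3$-CNF formula $\varphi$, we can construct in polynomial time a $K_4$-free graph $R$ of maximum degree at most $8$ with distinct vertices $\alpha_1,\alpha_2,\alpha_3,\omega_1,\omega_2,\omega_3$ such that:
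\begin{enumerate}
\item[(i)] $N(\alpha_1)=\{\alpha_2,\alpha_3\}$, $N(\omega_1)=\{\omega_2,\omega_3\}$, and $\alpha_2$ and $\omega_2$ have degree three;
\item[(ii)] if $\varphi$ is satisfiable, then $R$ has a tight path of the form $\alpha_1\alpha_2\cdots\omega_2\omega_1$;
\item[(iii)] if $R$ has a tight path of the form $\alpha_1\alpha_2\cdots\omega_1$, then $\varphi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
List the variables and clauses of $\varphi$ as items $1,\ldots,m$. Take disjoint paths $T_0,\ldots,T_m$ on four vertices each, called \emph{joints}, with $T_0=\alpha_1\alpha_2\alpha_3\alpha_4$ and $T_m=\omega_4\omega_3\omega_2\omega_1$. For each item $j$, connect the last vertex of $T_{j-1}$ to the first vertex of $T_j$ by internally disjoint long paths of equal length, called \emph{branches}. A variable has one branch for each truth value, and a clause has one branch for each of its literals. A \emph{route} is a path from $\alpha_1$ to $\omega_1$ that traverses all joints and one branch of every item. Each vertex has the same \emph{position} on all routes containing it.

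Let $R_0$ be the graph in which two vertices are adjacent if they are at distance one or two along some route. Positions of adjacent vertices differ by one or two, so $R_0$ is $K_4$-free. Inner vertices of branches have degree $4$, and vertices of joints have degree at most $8$.

For each literal $\lambda$ of each clause, mark an inner vertex of the branch of $\lambda$ and an inner vertex of the variable branch that makes $\lambda$ false. These two vertices form a \emph{pair}. With branches of length $O(|\varphi|)$, we can place the marks on distinct vertices that are pairwise at distance at least four in $R_0$. Clearly, $\varphi$ is satisfiable if and only if some route contains at most one vertex of every pair. We obtain $R$ from $R_0$ by identifying the two vertices of each pair. The degree bound, (i) and (ii) follow.

By the distance condition, every edge of $R$ has a unique preimage in $R_0$. The preimages of the edges of a triangle form a triangle, for otherwise they would contain a path of length at most three between two marked vertices. Consequently $R$ is $K_4$-free, and a tight path as in (iii) lifts to a tight path $P=\alpha_1\alpha_2\cdots\omega_1$ in $R_0$ that contains at most one vertex of every pair.

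It remains to show that $P$ is a route. Suppose that an initial segment of $P$ follows a route and ends with vertices $y$ and $z$ at positions $i$ and $i+1$. The next vertex $w$ is adjacent to both, so it has position $i+2$ or $i-1$. In the first case the longer segment still follows a route. In the second case $y$ has two different neighbors at position $i-1$, so it is the first vertex of a joint, and is the only vertex at position $i$. Every common neighbor of $z$ and $w$ has position $i$. Hence $P$ cannot continue after $w$, although $w\neq\omega_1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:stc}
\STC{} is NP-complete on instances with $k=\mu(G)+13$, even if $G$ has maximum degree at most $9$ and no clique of size five.
\end{theorem}

\begin{proof}
Membership in NP is clear. We reduce from \textsc{3-SAT}; let $R$ be given by Lemma~\ref{lem:tight}. Let $Q$ be the graph on $13$ vertices that consists of a vertex $z$, four triangles
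\[
\{a,a_1,a_2\},\qquad\{b,b_1,b_2\},\qquad\{c,c_1,c_2\},\qquad\{d,d_1,d_2\},
\]
and the seven further edges
\[
za,\quad zb,\quad cd,\quad a_1c_1,\quad b_1c_2,\quad a_2d_1,\quad b_2d_2 .
\]
All its vertices have degree three, except for $z$, which has degree two. Its automorphisms act transitively on $\{a_1,a_2,b_1,b_2\}$.

Let $Q'$ be a second copy of $Q$, with primed vertex names. We construct a graph $K$ from $R+Q+Q'$ as follows:
\begin{itemize}
\item join any two vertices at distance two in $Q$, and likewise in $Q'$;
\item add the edges $\alpha_1z$, $\alpha_1a$, $\alpha_1b$, $\alpha_2z$ and the edges $\omega_1z'$, $\omega_1a'$, $\omega_1b'$, $\omega_2z'$.
\end{itemize}
In $K$, the vertex $z$ has degree $8$ and the other vertices of $Q$ have degree $7$, so $K$ has maximum degree $8$. Let $G$ be the corona of $K$. Then $\mu(G)=|V(K)|$, and we set $k=|V(K)|+13$.

A strong pendant edge is a whole component of any $P_3$-closed set containing it. Conversely, a $P_3$-closed set $J\subseteq E(K)$ can be extended by the pendant edges at all vertices of $V(K)\setminus V(J)$. Hence the maximum size of a $P_3$-closed set in $G$ is the maximum of
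\begin{equation}\label{eq:excess}
|V(K)|+|J|-|V(J)|=\mu(G)+\frac12\sum_{v\in V(K)}\sigma(v)
\end{equation}
over all $P_3$-closed sets $J\subseteq E(K)$, where $\sigma(v)=\deg_J(v)-2$ for $v\in V(J)$ and $\sigma(v)=0$ otherwise.

\begin{claim}\label{cl:cliques}
The graph $K$ has no clique of size five. The only cliques of size four that meet $R$ are $\{\alpha_1,z,a,b\}$ and $\{\omega_1,z',a',b'\}$. The only clique of size four that contains $a_1$ but not $a$ is $\{a_1,c,c_1,c_2\}$.
\end{claim}

\begin{claimproof}
The second statement holds because $R$ is $K_4$-free, the only vertices of $R$ with neighbors in $Q$ are $\alpha_1$ and $\alpha_2$, and the only neighbor of $\alpha_2$ in $Q$ is $z$. The neighborhood of $a_1$ in $K$ is $\{a,a_2,z,c_1,d_1,c,c_2\}$, and it induces the edges
\[
aa_2,\quad az,\quad a_2z,\quad ac_1,\quad a_2c_1,\quad ad_1,\quad a_2d_1,\quad cd_1,\quad cc_1,\quad cc_2,\quad c_1c_2 .
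\]
These form exactly the triangles $aa_2z$, $aa_2c_1$, $aa_2d_1$ and $cc_1c_2$. This gives the third statement, and shows by symmetry that a clique of size five in $V(Q)$ avoids $a_1,a_2,b_1,b_2$. Among the other nine vertices of $Q$, the vertex $z$ has two neighbors, the neighbors $z,b,c_1,d_1$ of $a$ induce a single edge, and the same holds for the neighbors of $b$. So the clique lies in $\{c,c_1,c_2,d,d_1,d_2\}$. This is impossible, because $\{c_1,c_2\}$ and $\{d_1,d_2\}$ are anticomplete.
\end{claimproof}

Let $J\subseteq E(K)$ be $P_3$-closed. Since each $N_J[v]$ is a clique, we have $\sigma(v)\leq1$ for all $v$, and $\sigma(v)\leq0$ for all $v\in V(R)\setminus\{\alpha_1,\omega_1\}$.

\begin{claim}\label{cl:gadget}
The sum of $\sigma(v)$ over $v\in V(Q)\cup\{\alpha_1\}$ is at most $13$. If it equals $13$, then $z\alpha_1$ is the only edge of $J$ with exactly one end-vertex in $Q$, and $N_J[\alpha_1]=\{z,\alpha_1,\alpha_2\}$.
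\end{claim}

\begin{claimproof}
Suppose first that $\deg_J(\alpha_1)=3$. Then $N_J[\alpha_1]=\{\alpha_1,z,a,b\}$. As $\alpha_1$ is not adjacent to any of $a_1,a_2,b_1,b_2$, the edges $aa_1,aa_2,bb_1,bb_2$ are weak. If both $a_1$ and $b_1$ had degree three in $J$, then by Claim~\ref{cl:cliques} and symmetry both would be $J$-neighbors of $c$. But $a_1$ and $b_1$ are not adjacent. So $\sigma(a_1)\leq0$ or $\sigma(b_1)\leq0$. Likewise, $\sigma(a_2)\leq0$ or $\sigma(b_2)\leq0$. The sum has $14$ terms, so it is at most $12$.

Now let $\deg_J(\alpha_1)\leq2$. The sum is at most $13$, and equality implies that $\sigma(\alpha_1)=0$ and that all $13$ vertices of $Q$ have degree three in $J$. In this case an odd number of edges of $J$ have exactly one end-vertex in $Q$. The edge $z\alpha_2$ is not among them, because $N_J[z]$ is a clique of size four. Hence they are all incident with $\alpha_1$, and there is exactly one of them. Since $\sigma(\alpha_1)=0$, the vertex $\alpha_1$ has one $J$-neighbor in $\{z,a,b\}$ and one in $\{\alpha_2,\alpha_3\}$. These two vertices are adjacent, so they are $z$ and $\alpha_2$.
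\end{claimproof}

The same claim holds for $Q'$ and $\omega_1$. By~\eqref{eq:excess}, every $P_3$-closed set in $G$ has at most $k$ edges. Suppose that $k$ is attained, and let $J\subseteq E(K)$ maximize~\eqref{eq:excess}. Then equality holds in Claim~\ref{cl:gadget} for both gadgets, and $\sigma$ vanishes on $V(R)$. In the graph $J\cap E(R)$, therefore, $\alpha_1$ and $\omega_1$ have degree one and all other vertices have degree two. So this graph contains a path $\alpha_1\alpha_2\cdots\omega_1$. The path is tight because $J$ is $P_3$-closed, and hence $\varphi$ is satisfiable.

Conversely, let $\varphi$ be satisfiable. Let $J$ consist of $E(Q)$, $E(Q')$, the edges $z\alpha_1$ and $z'\omega_1$, and the edges of a tight path $\alpha_1\alpha_2\cdots\omega_2\omega_1$ in $R$. Then every $N_J[v]$ is a clique of $K$. Moreover, $\sigma$ equals $1$ on the $26$ vertices of the gadgets and $0$ elsewhere, so~\eqref{eq:excess} equals $k$.
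\end{proof}

\section{Hardness for all exceptional graphs}\label{sec:hard}

We now consider the exceptional graphs in turn. For fixed $F$ the problem belongs to NP, so we only prove hardness. We start with the graphs for which a matching need not be $F$-closed.

\begin{lemma}\label{lem:hardk2}
For $F=qK_2+pK_1$ with $q\geq2$, \SFC{} is NP-complete on instances with $k=\mu(G)$.
\end{lemma}

\begin{proof}
Lewis and Yannakakis~\cite{LY80} proved that finding a largest induced subgraph with a hereditary property is NP-hard whenever the property holds for infinitely many graphs and fails for infinitely many graphs. In particular, given a graph $\Gamma$ and an integer $\ell\geq1$, it is NP-hard to decide whether $\Gamma$ has a $qK_1$-free induced subgraph on $\ell$ vertices.

Let $N=|V(\Gamma)|+|E(\Gamma)|+q$. To construct $G$, attach $N$ leaves to every vertex of $\Gamma$, and add $\ell N-|V(\Gamma)|$ isolated edges and $p$ isolated vertices. Set $k=\ell N=\mu(G)$. By Observation~\ref{obs:basic}(ii), a set is $F$-closed if and only if it is $qK_2$-closed.

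If $\Gamma[S]$ is $qK_1$-free and $|S|=\ell$, then the $k$ edges joining $S$ to its new leaves form a $qK_2$-closed set. Conversely, let $J$ be $qK_2$-closed with $|J|\geq k$, and let $S$ be the set of vertices of $\Gamma$ with a strong edge to a new leaf. Then $\Gamma[S]$ is $qK_1$-free. Fewer than $q$ isolated edges are strong, so $\ell N\leq|J|<|S|N+|E(\Gamma)|+q\leq(|S|+1)N$. Thus $|S|\geq\ell$.
\end{proof}

\begin{lemma}\label{lem:hardp3}
For $F=aP_3+qK_2+pK_1$ with $a\geq1$, \SFC{} is NP-complete for a constant value of $k-\mu(G)$, even on graphs of bounded degree.
\end{lemma}

\begin{proof}
Let $(G_0,k_0)$ be an instance from the proof of Theorem~\ref{thm:stc}. Recall that $G_0$ has no $P_3$-closed set with more than $k_0$ edges. Let $D=270a$ and $m=|E(G_0)|+(a-1)D+q$, and put
\[
G=G_0+(a-1)K_{1,D}+mK_2+pK_1,\qquad k=k_0+(a-1)D+m.
\]
Then $k-\mu(G)=13+(a-1)(D-1)$. Suppose that $G_0$ has a $P_3$-closed set of $k_0$ edges, and add all edges outside $G_0$ to it. Every strong copy of $P_3$ contains the center of one of the $a-1$ stars $K_{1,D}$, so we get an $F$-closed set of $k$ edges.

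Conversely, let $J$ be $F$-closed with $|J|\geq k$. By the choice of $m$, at least $q$ isolated edges are strong, so $J$ is $aP_3$-closed. A maximal family of pairwise anticomplete strong copies of $P_3$ in $G_0$ has at most $a-1$ members. Since $G_0$ has maximum degree at most $9$, at most $270(a-1)$ edges meet the closed neighborhood of their union. Deleting these edges makes $J\cap E(G_0)$ a $P_3$-closed set, so $|J\cap E(G_0)|\leq k_0+270(a-1)$. If one of the stars $K_{1,D}$ had at most one strong edge, we would get $|J|\leq k+270(a-1)-(D-1)<k$. Thus each of these stars contains a strong copy of $P_3$. It follows that $J\cap E(G_0)$ is $P_3$-closed, and it has at least $k_0$ edges.
\end{proof}

For the graphs of type (E2), we need a restricted version of a factor problem. A \emph{$C_4$-factor} of a graph is a family of vertex-disjoint $4$-cycles that covers all vertices. The reduction follows the connector method of Kirkpatrick and Hell~\cite{KH83}, with a connector that avoids $K_{2,3}$.

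\begin{lemma}\label{lem:factor}
It is NP-hard to decide whether a bipartite graph of maximum degree at most $6$ with no subgraph $K_{2,3}$ has a $C_4$-factor.
\end{lemma}

\begin{proof}
\textsc{3-Dimensional Matching} is NP-hard when every element is in at most three triples~\cite{GJ79}. By duplicating the third coordinate, we get the same statement for quadruples.

A \emph{connector} has two terminals $u$ and $x$, and seven inner vertices $e_S$, one for each nonempty $S\subseteq\{1,2,3\}$. Two inner vertices are adjacent if their index sets differ in exactly one element. In addition, we have the edges $ue_1,ue_2,xe_1,xe_3$. Thus a connector is a cube with one vertex split in two. It is bipartite with $u$ and $x$ on the same side, and any two of its vertices have at most two common neighbors. After deleting $x$, it has the $C_4$-factor $\{ue_1e_{12}e_2,\ e_3e_{13}e_{123}e_{23}\}$. By symmetry, it also has a $C_4$-factor after deleting $u$.

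Take one vertex for every element. For every quadruple $(x_1,x_2,x_3,x_4)$, add a \emph{central} cycle $u_1u_2u_3u_4$, and for each $i$ a connector with terminals $u_i$ and $x_i$. The resulting graph has maximum degree at most $6$. It is bipartite, as we can place $u_i$ and $x_i$ according to the parity of $i$. A path between the terminals of a connector that avoids its inner vertices has length at least three. Hence every $4$-cycle is central or lies in one connector. Any two $4$-cycles of a $K_{2,3}$ share an edge, so a $K_{2,3}$ would lie in one connector, which is impossible.

In a $C_4$-factor, the cycles that cover the seven inner vertices of a connector lie in this connector, so they cover exactly one of its terminals. Therefore, the connectors of a quadruple cover all its elements if its central cycle is used, and none of them otherwise. Both options can be realized. So a $C_4$-factor exists if and only if the elements can be partitioned into quadruples of the instance.
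\end{proof}

The idea of the last reduction is to force two strong copies of $P_4$, each of which dominates one side of a bipartite graph $K$. Then no pendant edge attached to $K$ can be strong, and the only way to make up for these edges is a $C_4$-factor of $K$.

\begin{lemma}\label{lem:hardp4}
For $F=P_4+qK_2+pK_1$ with $q\geq1$, \SFC{} is NP-complete for a constant value of $k-\mu(G)$.
\end{lemma}

\begin{proof}
Let $K_0$ be a graph as in Lemma~\ref{lem:factor}. Let $K=(q+6)K_0$, let $(A_1,A_2)$ be a bipartition of $K$, and put $\nu=|V(K)|$ and $t=q+18$. The graph $G$ consists of $p$ isolated vertices and the following parts.
\begin{itemize}
\item The \emph{main part} is the corona of $K$ together with two vertices $c_1$ and $c_2$, where $c_i$ is adjacent to all vertices of $A_i$.
\item The \emph{switch} consists of $c_1$, $c_2$, a new vertex $c$, and three sets $U_0,U_1,U_2$ of $t$ new vertices each. The vertex $c$ is adjacent to all of $U_0\cup U_1\cup U_2$, and $c_i$ is adjacent to all of $U_i$ for $i=1,2$. The switch has $5t$ edges.
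\item There are $q+2$ \emph{spiders} $S_1,\ldots,S_{q+2}$. The spider $S_j$ has a center $s_j$ and $N$ legs, each of which is a path $s_jy\bar y$. We also add the three edges $cs_1$, $cs_2$ and $cs_3$.
\end{itemize}
Here $N=m_0+(q+1)^2$, where $m_0$ is the number of edges that do not lie in spiders. We set $k=(q+2)N+\nu+5t$. The vertices of $K$, the middle vertices of the legs, and $c,c_1,c_2$ form a vertex cover, and they can be matched to distinct vertices outside this cover. Hence $\mu(G)=(q+2)N+\nu+3$ and $k-\mu(G)=5t-3$. By Observation~\ref{obs:basic}(ii), a set is $F$-closed if and only if it is $(P_4+qK_2)$-closed.

Suppose that $K_0$ has a $C_4$-factor. Let $J$ consist of a $C_4$-factor of $K$, all edges of the switch, and the first edge $s_jy$ of every leg. Then $|J|=k$. Every strong copy $P$ of $P_4$ lies in the switch and contains $c$ and one of $c_1,c_2$. Thus $N[P]$ meets all strong edges except for those of the $q-1$ stars centered at $s_4,\ldots,s_{q+2}$. These stars contain no strong copy of $qK_2$, so $J$ is $F$-closed.

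For the opposite direction, let $J$ be $F$-closed with $|J|\geq k$.

\begin{claim}\label{cl:center}
Every strong copy of $P_4$ contains $c$. Every spider has at least one and at most $N+1$ strong edges.
\end{claim}

\begin{claimproof}
Suppose that a strong copy $P$ of $P_4$ avoids $c$. The spiders are components of $G-c$, so $P$ is anticomplete to all spiders but at most one. The spiders that are anticomplete to $P$ contain no strong copy of $qK_2$. Hence at most $q-1$ of them have strong edges, and each of them has at most $q-1$ strong edges of the form $y\bar y$. This gives
\[
|J|\leq2N+(q-1)(N+q-1)+m_0<(q+2)N,
\]
a contradiction. It follows that in each spider at most one leg has both edges strong, which gives the bound $N+1$. If some spider had no strong edge, then we would have $|J|\leq(q+1)(N+1)+m_0<(q+2)N$.
\end{claimproof}

\begin{claim}\label{cl:main}
The main part has at most $\nu+12$ strong edges.
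\end{claim}

\begin{claimproof}
Suppose that $c_i$ has at least seven $J$-neighbors in $A_i$, and let $v$ be one of them. We show that $v$ has no $J$-neighbor $w\neq c_i$. Such a vertex $w$ has at most six neighbors in $A_i$, so it is not adjacent to some $J$-neighbor $v'\in A_i$ of $c_i$. Then $wvc_iv'$ is a strong copy of $P_4$ that avoids $c$, contrary to Claim~\ref{cl:center}.

Let $W$ be the set of all vertices $v$ that arise in this way, for $i=1$ or $i=2$. At most $|W|+12$ strong edges of the main part are incident with $c_1$ or $c_2$. The others lie in the corona of $K$, avoid $W$, and form a $P_4$-closed set. By Lemma~\ref{lem:sparse}, there are at most $\nu-|W|$ of them.
\end{claimproof}

By the two claims, the number of strong edges in the switch is at least
\[
k-(q+2)(N+1)-3-(\nu+12)=5t-(q+17).
\]
So fewer than $t$ of its edges are weak. Consequently there are vertices $u_i\in U_i$, for $i=0,1,2$, such that both $P^1=u_0cu_1c_1$ and $P^2=u_0cu_2c_2$ are strong copies of $P_4$. Each of them is anticomplete to the $q-1$ spiders $S_4,\ldots,S_{q+2}$, and each of these spiders has a strong edge. Therefore, every strong edge of the main part meets both $N[P^1]$ and $N[P^2]$. Within the main part, $N[P^i]$ consists of $A_i\cup\{c_i\}$. It follows that all strong edges of the main part are edges of $K$, and their number is at least
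\[
k-(q+2)(N+1)-3-5t=\nu-(q+5).
\]
Thus one of the $q+6$ copies of $K_0$ has at least as many strong edges as vertices. These edges form a $P_4$-closed set by Claim~\ref{cl:center}. By Lemma~\ref{lem:sparse}, each of its components has at most as many edges as vertices, with equality only for a $4$-cycle. Hence these edges form a $C_4$-factor of $K_0$.
\end{proof}

Lemmata~\ref{lem:hardk2}, \ref{lem:hardp3} and~\ref{lem:hardp4} cover all exceptional graphs.

\begin{theorem}\label{thm:hard}
For every exceptional graph $F$ there is an integer $r_F\geq0$ such that \SFC{} is NP-complete on instances with $k=\mu(G)+r_F$.
\end{theorem}

Together with Theorem~\ref{thm:fpt}, this gives the classification.

\begin{corollary}
Assume that $\mathrm{P}\neq\mathrm{NP}$, and let $F$ be a fixed graph with at least two edges. Then \SFC{} parameterized by $k-\mu(G)$ is FPT if $F$ is not exceptional, and is not in XP otherwise. In particular, if $F$ is connected, then the problem is FPT if and only if $F\neq P_3$.
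\end{corollary}

\section{Concluding remarks}

Our results determine the complexity of \SFC{} above maximum matching for every $F$ on general input graphs. Several questions remain for restricted inputs. \STC{} is FPT with parameter $r$ on graphs of maximum degree at most $4$~\cite{GHKLP20}, and it is NP-complete for constant $r$ when the maximum degree is at most $9$. We do not know what happens for maximum degrees $5$ to $8$, nor whether the constant $13$ in Theorem~\ref{thm:stc} can be lowered. The graphs in our reduction are not planar, and the question of Golovach et al.\ about planar graphs stays open.

We have not tried to optimize the running times in Theorem~\ref{thm:fpt}, some of which rely on Lemma~\ref{lem:tw}. It would be interesting to know for which non-exceptional graphs $F$ the problem can be solved in time $2^{O(r)}\cdot n^{O(1)}$, and for which it has a kernel of size polynomial in $r$.

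\end{document}
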